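\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\textbf{\Large On an elementary proof of quadratic integrability without separability in the three--dimensional Euclidean space}\\[3mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof, checkable by hand, that the natural Hamiltonian system found in [L. \v{S}nobl, J. Phys. A 58:115203, 2025] is quadratically integrable, has no further linear or quadratic integrals, and is not separable, either classically or in quantum mechanics. Its potential is inversely proportional to the product of the distances from two skew lines, and it is singular on a complex tetrahedron with isotropic faces. Each pair of opposite edges of the tetrahedron supplies an integral. Restriction to the faces shows that there are no others.
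\medskip

\noindent {\it Keywords\/}: integrability; separability; natural Hamiltonians; Killing tensors
\end{abstract}

\section{Introduction}

Makarov, Smorodinsky, Valiev and Winternitz~\cite{MSVW} searched in 1967 for the scalar potentials in the three--dimensional Euclidean space that admit two commuting integrals quadratic in the momenta. All those they found were among the separable potentials of Eisenhart~\cite{Eis34,Eis48}, and quadratic integrability in this space was long taken to imply separability. \v{S}nobl~\cite{Snobl} pointed out that one case of their analysis had been left open, and he found in it a counterexample. The example lies outside the theory of integrals with algebraically commuting Killing tensors, cf.~\cite{KM,BKM}. It also differs from the earlier systems of Tsiganov~\cite{Tsiganov} with two quadratic integrals and a quartic one.

The derivation in~\cite{Snobl} starts from an algebraic classification and solves an overdetermined system of partial differential equations. The absence of further integrals is reported there as the outcome of a long computation, which is not displayed. We know of no other proof. In this note we prove the whole result, for all values of the parameters, without the classification, without solving the differential equations and without computer algebra.

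\section{Review of the result and its original derivation}

Let $\vec x=(x,y,z)$, let $\vec p$ be the conjugate momentum, and let $\vec l=\vec x\times\vec p$. Fix real numbers $0<a<1$, $b\neq0$, $w_0\neq0$ (the range in~\cite{Snobl} is $0<a\leq\frac12$), and put
\[
s=\sqrt a,\qquad c=\sqrt{1-a},\qquad h=3scb .
\]
The system of~\cite{Snobl} is
\begin{equation}\label{H}
H=\tfrac12\vec p^{\,2}+V,\qquad V=\frac{w_0}{\sqrt u},\qquad
u=\bigl((y-h)^2+(cx+sz)^2\bigr)\bigl((y+h)^2+(cx-sz)^2\bigr).
\end{equation}
The two factors of $u$ are the squared distances from two skew lines. The configuration space $M$ is $\R^3$ with these lines removed. Integrals need only be defined over a connected open subset of $M$, with smooth coefficients. We shall prove the following statements.
\begin{enumerate}
\item[(A)] The functions
\begin{align*}
X_1={}&\vec l^{\;2}+2b\bigl(l_xp_x-(3a-1)l_yp_y-2l_zp_z\bigr)\\
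&+3b^2\bigl((1-4a)p_x^2-(3a^2-2a-1)p_y^2+2(a-1)p_z^2\bigr)\\
&+2V\bigl(\vec x^{\,2}+3(1-a)b^2\bigr),\\
X_2={}&al_y^2+l_z^2+6ab\,l_xp_x+9ab^2(p_y^2+ap_z^2)\\
&+V\bigl((1+a)x^2+y^2+az^2+9a(1+a)b^2\bigr)
\end{align*}
and $H$ are in involution and functionally independent.
\item[(B)] Every integral of degree at most two in the momenta is a linear combination of $1,H,X_1,X_2$.
\item[(C)] The Hamilton--Jacobi equation separates in no coordinate system, orthogonal or not. The Schr\"odinger equation separates in no orthogonal coordinate system.
\item[(D)] Statements (A) and (B) also hold for the corresponding quantum operators.
\end{enumerate}

An even quadratic function has the form $F=Q+m(\vec x)$, where $Q=\vec p\cdot K(\vec x)\vec p$ and $K$ is symmetric. It is an integral if and only if
\begin{equation}\label{det}
\{\vec p^{\,2},Q\}=0,\qquad \nabla m=2K\nabla V .
\end{equation}
The first equation says that $K$ is a Killing tensor. If two such integrals commute, the linear terms of their bracket give
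\begin{equation}\label{R}
[K_1,K_2]\,\nabla V=0 .
\end{equation}
The antisymmetric matrix $[K_1,K_2]$ has rank $0$ or $2$, and only rank $0$ was treated in~\cite{MSVW}. \v{S}nobl takes the leading terms of $X_1,X_2$ from the classification in~\cite{MS}. He solves~\eqref{R} by characteristics, reduces the compatibility conditions of~\eqref{det} to an ordinary differential equation, and integrates for the scalar terms. Afterwards he observes that $u$ is a product of four complex linear factors.

We take that factorization as the starting point. We also use an idea of Rastelli, recorded in~\cite{Snobl}: nonseparability can be read off from the noncommutativity of the Killing tensors and the lack of Killing vectors. Every fact about the system is proved below. We quote only three classical results.
\begin{itemize}
\item On a connected open subset of Euclidean space, the first equation in~\eqref{det} holds exactly when $Q$ is a quadratic form in $\vec p$ and $\vec l$ with constant coefficients~\cite{Thompson}; see also~\cite[Sec.~3]{HMS}.
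\item If the Hamilton--Jacobi or the Schr\"odinger equation separates in orthogonal coordinates, then $H$ has three even quadratic integrals whose Killing tensors are linearly independent and diagonal in those coordinates (St\"ackel, Robertson; see~\cite{Eis34,Robertson,Ben16}).
\item If the Hamilton--Jacobi equation separates in some coordinates, then either it separates in orthogonal ones or $H$ has a nonzero integral $\vec\zeta(\vec x)\cdot\vec p$~\cite{Ben97,Ben16}.
\end{itemize}

\section{The system and its isotropic tetrahedron}

We have $u=f_1f_2f_3f_4$, where
\[
f_{1,2}=(y-h)\pm\ii(cx+sz),\qquad f_{3,4}=-(y+h)\pm\ii(cx-sz).
\]
Since $sch\neq0$, the $f_i$ form a basis of the complex affine functions. Put $\vec n_i=\nabla f_i$ and $g_{ij}=\vec n_i\cdot\vec n_j$, the dot product being extended bilinearly to $\C^3$. Then
\begin{equation}\label{g}
g_{ii}=0,\qquad g_{12}=g_{34}=2,\qquad g_{13}=g_{24}=-2c^2,\qquad g_{14}=g_{23}=-2s^2 .
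\end{equation}
Thus the planes $\Pi_i=\{f_i=0\}\subset\C^3$ are the faces of a tetrahedron, and their normals are isotropic. With $P_i=\dot f_i=\vec n_i\cdot\vec p$, we attach to the edge $\Pi_i\cap\Pi_j$ the momentum
\[
J_{ij}=f_iP_j-f_jP_i=\vec\xi_{ij}\cdot\vec p,\qquad \vec\xi_{ij}=f_i\vec n_j-f_j\vec n_i .
\]
The same construction applied to the basis $1,x,y,z$ gives the components of $\vec p$ and $\vec l$. Hence the six $J_{ij}$ with $i<j$ span the same complex space as these components. In particular $\dot J_{ij}=-\vec\xi_{ij}\cdot\nabla V$ along the motion. The $J_{ij}$ are Pl\"ucker coordinates of the tangent line to the trajectory. Describing Killing tensors in such coordinates is standard, cf.~\cite{MMS}.

\paragraph{The integrals.}
Let $\varphi_{ij}=(f_if_j)^{-1/2}$, with local branches chosen so that $V=w_0\varphi_{12}\varphi_{34}$. From $g_{ii}=g_{jj}=0$ we get
\[
\vec\xi_{ij}\cdot\nabla(f_if_j)=(f_i\vec n_j-f_j\vec n_i)\cdot(f_i\vec n_j+f_j\vec n_i)=0,
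\qquad\text{so}\qquad \vec\xi_{ij}\cdot\nabla\varphi_{ij}=0 .
\]
Next, $\varphi_{ij}\vec\xi_{ij}=\tau\vec n_j-\tau^{-1}\vec n_i$, where $\tau=f_i\varphi_{ij}$ is a square root of $f_i/f_j$. As $\dot\tau/\tau=-J_{ij}/(2f_if_j)$, we find
\[
\frac{\dd}{\dd t}\bigl(\varphi_{ij}\vec\xi_{ij}\bigr)
=-\frac{J_{ij}}{2f_if_j}\,\varphi_{ij}\,(f_i\vec n_j+f_j\vec n_i)=J_{ij}\nabla\varphi_{ij}.
\]
These two identities give
\begin{align*}
\frac{\dd}{\dd t}\bigl(V\vec\xi_{12}\cdot\vec\xi_{34}\bigr)
&=w_0J_{12}\,\varphi_{34}\,\vec\xi_{34}\cdot\nabla\varphi_{12}+w_0J_{34}\,\varphi_{12}\,\vec\xi_{12}\cdot\nabla\varphi_{34}\\
&=J_{12}\,\vec\xi_{34}\cdot\nabla V+J_{34}\,\vec\xi_{12}\cdot\nabla V=-\frac{\dd}{\dd t}(J_{12}J_{34}).
\end{align*}
The argument is unaffected by renumbering the faces. Therefore both
\begin{equation}\label{Y}
Y_1=\frac14\bigl(J_{12}J_{34}+V\vec\xi_{12}\cdot\vec\xi_{34}\bigr),\qquad
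Y_2=\frac1{4c^2}\bigl(J_{13}J_{24}+V\vec\xi_{13}\cdot\vec\xi_{24}\bigr)
\end{equation}
are integrals. They have the form $Y_\alpha=Q_\alpha+V\tr K_\alpha$, where $Q_\alpha=\vec p\cdot K_\alpha\vec p$.

To write them in Cartesian coordinates, substitute the $f_i$:
\begin{align*}
J_{12},\,J_{34}&=-2\ii\bigl(s(l_x-3c^2b\,p_x)\mp c(l_z+3s^2b\,p_z)\bigr),\\
J_{13},\,J_{24}&=-2c\bigl(s(l_y-3b\,p_y)\pm\ii(l_z-3s^2b\,p_z)\bigr).
\end{align*}
So $Y_1$ and $Y_2$ are real, with
\begin{equation}\label{Q}
\begin{aligned}
Q_1&=(1-a)(l_z+3ab\,p_z)^2-a\bigl(l_x-3(1-a)b\,p_x\bigr)^2,\\
Q_2&=a(l_y-3b\,p_y)^2+(l_z-3ab\,p_z)^2,\\
\tr K_1&=(1-a)x^2+(1-2a)y^2-az^2+9a(1-a)(2a-1)b^2,\\
\tr K_2&=(1+a)x^2+y^2+az^2+9a(1+a)b^2 .
\end{aligned}
\end{equation}
Expanding the squares and using $\vec l\cdot\vec p=0$, we obtain
\[
X_2=Y_2,\qquad aX_1=Y_2-Y_1-6ab^2(3a^2-2a+2)H .
\]
From now on we may work with $Y_1,Y_2$ in place of $X_1,X_2$.

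\paragraph{There are no linear integrals.}
If $\vec\zeta\cdot\vec p$ is an integral, then $\vec\zeta$ is a Killing vector with $\vec\zeta\cdot\nabla u=0$. This is a polynomial identity, so it holds on all of $\R^3$. The one--parameter group of motions generated by $\vec\zeta$ preserves the set $u=0$, and by continuity it preserves each of the two skew lines. It then fixes their directions and the feet of their common perpendicular. Hence the group is trivial and $\vec\zeta=0$.

\paragraph{Involution.}
By the Jacobi identity $\{Y_1,Y_2\}$ is an integral. It is odd in the momenta, with cubic part $\{Q_1,Q_2\}$. As there are no linear integrals, it suffices to show that this cubic part vanishes. From $\{f_i,P_j\}=g_{ij}$ and $g_{ii}=0$ we get, for distinct $i,j,k$,
\[
\{J_{ij},J_{ik}\}=g_{ik}J_{ij}-g_{ij}J_{ik},\qquad\text{i.e.}\qquad
\frac{\{J_{ij},J_{ik}\}}{J_{ij}J_{ik}}=r_{ik}-r_{ij},
\]
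where $r_{ij}=g_{ij}/J_{ij}=-r_{ji}$. The quotient on the left does not change when the indices of either $J$ are interchanged. So the Leibniz rule yields
\[
\frac{\{J_{12}J_{34},J_{13}J_{24}\}}{J_{12}J_{34}J_{13}J_{24}}
=(r_{13}-r_{12})+(r_{24}-r_{21})+(r_{31}-r_{34})+(r_{42}-r_{43})=0 .
\]

\paragraph{Independence.}
On the $x$--axis the formulas~\eqref{Q} reduce to
\begin{equation}\label{axis}
Q_1=(1-a)(xp_y+3ab\,p_z)^2-9a(1-a)^2b^2p_x^2,\qquad Q_2=(x^2+9ab^2)(p_y^2+ap_z^2).
\end{equation}
At the origin, $\vec p^{\,2},Q_1,Q_2$ are linear in $p_x^2,p_y^2,p_z^2$. Up to nonzero factors their coefficient rows are $(1,1,1)$, $(a-1,0,a)$ and $(0,1,a)$, with determinant $-(a^2-a+1)\neq0$. Hence the polynomial $\det\partial(H,Y_1,Y_2)/\partial\vec p$ is not identically zero. This completes the proof of (A).

\paragraph{There are no other quadratic integrals.}
The odd and even parts of an integral are conserved separately, and the odd part has been dealt with. So let $F=Q+m$ satisfy~\eqref{det}. Then $Q$ is a quadratic form in the $J_{ij}$. In particular $K$ is a polynomial matrix, and $Q(\vec x+t\vec p,\vec p)$ is independent of $t$, also for complex arguments. The second equation in~\eqref{det} gives $\curl(u^{-3/2}K\nabla u)=0$, that is,
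\begin{equation}\label{curl}
3\,\nabla u\times K\nabla u=2u\,\curl(K\nabla u).
\end{equation}
This polynomial identity holds on all of $\C^3$, and we restrict it to a face $\Pi_i$. There $u=0$, and $\nabla u$ is $\vec n_i$ times a polynomial that does not vanish identically on $\Pi_i$. Hence $K\vec n_i$ is proportional to $\vec n_i$ at every point of $\Pi_i$.

The vectors tangent to $\Pi_i$ are those orthogonal to $\vec n_i$. They are spanned by $\vec n_i$ itself and a vector $\vec v$ with $\vec v^{\,2}=1$. For $\vec x\in\Pi_i$ and $\vec p=\alpha\vec n_i+\beta\vec v$ we have $\vec p^{\,2}=\beta^2$ and $Q=\beta^2\,\vec v\cdot K\vec v$. Thus
\[
Q=\lambda_i(\vec x)\,\vec p^{\,2}\qquad\text{whenever}\qquad f_i=P_i=0,
\]
where $\lambda_i=\vec v\cdot K\vec v$. Since $Q$ is conserved by free motion, $\lambda_i$ is constant in the directions $\vec v$ and $\vec v+\vec n_i$, and so it is constant on $\Pi_i$. The edge $\Pi_i\cap\Pi_j$ has direction $\vec n_i\times\vec n_j$, whose square $-g_{ij}^2$ is nonzero by~\eqref{g}. Evaluating $Q$ on this direction shows that all the $\lambda_i$ have a common value $\lambda$.

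Write $Q-\lambda\vec p^{\,2}$ as a quadratic form in the $J_{ij}$. It vanishes whenever $f_4=P_4=0$. On this set $J_{14}=J_{24}=J_{34}=0$, while $J_{12},J_{13},J_{23}$ satisfy no polynomial relation. Indeed, $f_1,f_2,f_3$ restrict to a basis of the affine functions on $\Pi_4$. In affine coordinates $q_1,q_2$ on $\Pi_4$, the three momenta are therefore an invertible linear transform of $(\dot q_1,\dot q_2,q_1\dot q_2-q_2\dot q_1)$, and this triple takes a dense set of values.

It follows that the form contains no monomial in which the index $4$ is missing. The same holds for each of the other indices. The only monomials left are
\[
J_{12}J_{34},\qquad J_{13}J_{24},\qquad J_{14}J_{23}=J_{13}J_{24}-J_{12}J_{34},
\]
the last equality being the Pl\"ucker relation. So $F$ differs from a linear combination of $H,Y_1,Y_2$ by an integral that does not depend on $\vec p$, that is, by a constant. This proves (B).

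\paragraph{Nonseparability.}
By~\eqref{axis}, at a point $(x,0,0)$ with $x\neq0$ the matrix $K_2$ is diagonal with three distinct eigenvalues, whereas $K_1$ is not diagonal. Hence the polynomial matrix $[K_1,K_2]$ is nonzero on a dense open set.

Suppose that the Hamilton--Jacobi or the Schr\"odinger equation separated in orthogonal coordinates on some open set. By (B), the three resulting diagonal Killing tensors would span the same space as $\mathrm{Id},K_1,K_2$. Then $K_1$ and $K_2$ would commute on that set, which is impossible. As there are no linear integrals, nonorthogonal separation of the Hamilton--Jacobi equation is excluded as well. This proves (C).

\paragraph{The quantum system.}
To $F=\vec p\cdot K\vec p+m$ we assign the operator $\hat F=-\hbar^2\nabla\cdot K\nabla+m$. The entries of a Killing tensor have degree at most two, so for such $K$ this differs from total symmetrization only by a constant. Killing vectors are divergence free. Therefore $\nabla\cdot K\nabla$ is a sum of symmetrized products of Killing vector fields, and it commutes with the Laplacian. What remains of the commutator with $\hat H$ is
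\begin{equation}\label{comm}
[\hat H,\hat F]=\hbar^2\bigl(\vec\eta\cdot\nabla+\tfrac12\dv\vec\eta\,\bigr),\qquad \vec\eta=2K\nabla V-\nabla m .
\end{equation}
By~\eqref{det}, $\hat Y_1$ and $\hat Y_2$ commute with $\hat H$.

A formally skew--adjoint operator with real coefficients and order at most two has the form $\vec\zeta\cdot\nabla+\frac12\dv\vec\zeta$. If it commutes with $\hat H$, the second order terms of the commutator say that $\vec\zeta$ is a Killing vector, and the remaining term says that $\vec\zeta\cdot\nabla V=0$. So the operator is zero. This applies to $[\hat Y_1,\hat Y_2]$, whose third order symbol is a multiple of $\{Q_1,Q_2\}=0$. Hence $[\hat Y_1,\hat Y_2]=0$.

Finally, take any operator of order at most two that commutes with $\hat H$. Split it into real and imaginary parts, and each of these into symmetric and skew--adjoint parts. All the parts commute with $\hat H$, so the skew--adjoint ones vanish. A real symmetric part has the form $\hat F$. The third order terms of $[\hat H,\hat F]=0$ make $K$ a Killing tensor, and then~\eqref{comm} gives~\eqref{det}. Now (B) applies, and (D) is proved.

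\paragraph{Uniqueness of the potential.}
The derivation in~\cite{Snobl} also shows that the leading terms determine the potential, and this too can be recovered briefly. Let $U$ be a potential admitting commuting integrals with leading terms $Q_1,Q_2$, on a connected open subset of $M$ where $\nabla V\neq0$. By~\eqref{R}, both $\nabla U$ and $\nabla V$ lie in the kernel of $[K_1,K_2]$, which is one--dimensional on a dense set. So $\nabla U=\psi\nabla V$ for a smooth function $\psi$.

Taking the curls of $\nabla U$ and $K_2\nabla U$ shows that $\nabla\psi$ is parallel both to $\nabla V$ and to $2K_2\nabla V=\nabla(V\tr K_2)$. Thus $\nabla\psi=0$ wherever the polynomial $\nabla u\times\nabla\tr K_2$ is nonzero. If this polynomial vanished identically, $u$ would be constant on each ellipsoid $\tr K_2=\mathrm{const}$. That is false, because a large ellipsoid meets the two lines $u=0$ without being contained in them. Hence $\psi$ is constant, and $U=\psi V+\mathrm{const}$.

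\section{Conclusions}

The properties of \v{S}nobl's system come from the tetrahedron $f_1f_2f_3f_4=0$. Since its faces are isotropic, the product of the momenta of two opposite edges extends to an integral~\eqref{Y}. There are three pairs of opposite edges, and the Pl\"ucker relation leaves two independent integrals. Conversely, the singularity of $V$ forces the leading term of any quadratic integral to agree on all four faces with one multiple of the kinetic energy. Only those three products then remain. In this way the linear system for the twenty coefficients of a general Killing tensor never has to be written down.

The system, its integrals and the statements proved here are due to~\cite{Snobl}. What this note adds is the form~\eqref{Y} of the integrals and the proof based on it. We make no claim about integrals of higher degree, or about the existence of other quadratically integrable nonseparable potentials.

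\begin{thebibliography}{99}

\bibitem{MSVW} A.~A. Makarov, J.~A. Smorodinsky, Kh. Valiev and P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, \emph{Nuovo Cimento A} 52 (1967), 1061--1084.

\bibitem{Eis34} L.~P. Eisenhart, Separable systems of St\"ackel, \emph{Ann. of Math.} 35 (1934), 284--305.

\bibitem{Eis48} L.~P. Eisenhart, Enumeration of potentials for which one-particle Schroedinger equations are separable, \emph{Phys. Rev.} 74 (1948), 87--89.

\bibitem{Snobl} L. \v{S}nobl, On the incompleteness of the classification of quadratically integrable Hamiltonian systems in the three-dimensional Euclidean space, \emph{J. Phys. A} 58 (2025), 115203; arXiv:2408.04457. Our description of this work follows the arXiv text.

\bibitem{KM} E.~G. Kalnins and W. Miller, Jr., Killing tensors and variable separation for Hamilton--Jacobi and Helmholtz equations, \emph{SIAM J. Math. Anal.} 11 (1980), 1011--1026.

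\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case, arXiv:2604.03195.

\bibitem{Tsiganov} A.~V. Tsiganov, On integrable systems outside Nijenhuis and Haantjes geometry, arXiv:2102.10272.

\bibitem{MS} A. Marchesiello and L. \v{S}nobl, Pairs of commuting quadratic elements in the universal enveloping algebra of Euclidean algebra and integrals of motion, \emph{J. Phys. A} 55 (2022), 145203.

\bibitem{Thompson} G. Thompson, Killing tensors in spaces of constant curvature, \emph{J. Math. Phys.} 27 (1986), 2693--2699.

\bibitem{HMS} J.~T. Horwood, R.~G. McLenaghan and R.~G. Smirnov, Invariant classification of orthogonally separable Hamiltonian systems in Euclidean space, \emph{Comm. Math. Phys.} 259 (2005), 679--709; arXiv:math-ph/0605023.

\bibitem{Robertson} H.~P. Robertson, Bemerkung \"uber separierbare Systeme in der Wellenmechanik, \emph{Math. Ann.} 98 (1928), 749--752.

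\bibitem{Ben16} S. Benenti, Separability in Riemannian manifolds, \emph{SIGMA} 12 (2016), 013.

\bibitem{Ben97} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton--Jacobi equation, \emph{J. Math. Phys.} 38 (1997), 6578--6602.

\bibitem{MMS} R.~G. McLenaghan, R. Milson and R.~G. Smirnov, Killing tensors as irreducible representations of the general linear group, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 621--624.

\end{thebibliography}

\end{document}
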